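# A Short Proof of the Tarasov–Varchenko Theorem on q-Hypergeometric Solutions of the qKZ Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarasov and Varchenko proved that q-hypergeometric integrals give all solutions of the trigonometric qKZ equation for $U_q(\mathfrak{sl}_2)$ Verma modules, and that the asymptotic solutions are related by dynamical elliptic R-matrices. We give a short direct proof, which includes the leading coefficients, the determinant formula and the two exceptional values of the parameter $\kappa$. The tools are interpolation for two tensor factors, one shift of a contour, and partial fractions. The proof works under weaker assumptions on the parameters, which Tarasov and Varchenko had suggested.

## 1. Introduction

In this paper we reprove the main theorem of [TV]. It concerns functions $\Psi(z_1,\dots,z_n)$ with values in a tensor product of $U_q(\mathfrak{sl}_2)$ Verma modules which satisfy the qKZ equation

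$$\Psi(z_1,\dots,pz_m,\dots,z_n)=K_m(z)\Psi(z),\qquad m=1,\dots,n,\tag{1.1}$$

$$K_m=R_{m,m-1}(pz_m/z_{m-1})\cdots R_{m,1}(pz_m/z_1)\,\kappa^{\Lambda_m-H_m}R_{m,n}(z_m/z_n)\cdots R_{m,m+1}(z_m/z_{m+1}).$$

The theorem has three parts. Hypergeometric integrals identify the solutions with a tensor product of Verma modules over the elliptic quantum group (Theorems 3.10, 3.13, 3.14). For each ordering of the factors, the monomial basis gives asymptotic solutions in the corresponding zone (Theorem 4.1). The transition functions between neighbouring zones are elliptic R-matrices (Theorem 4.2).

The proof in [TV] obtains (1.1) from a discrete Gauss–Manin connection studied in earlier papers, and continues the integrals by deforming a multidimensional contour. It also computes the determinants of both families of weight functions for arbitrary $n$, and evaluates a q-Selberg integral by a chain of recurrences. We replace these steps by four observations.

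1. An R-matrix involves only two factors. For two factors the weight functions form a Lagrange basis, so each can be identified with a matrix element by comparing two products.
2. A single application of Cauchy's theorem, Lemma 5.3, gives both the qKZ equation and the q-Selberg integral.
3. Partial fractions reduce the analytic continuation to changing the radii of a round torus.
4. The hypergeometric pairing does not depend on the ordering of the factors. Comparing two orderings proves its nondegeneracy even where the weight functions are not a basis.

From the literature we take only the definitions and the existence of the modules and R-matrices occurring in the statement. No lemma of [TV] is used.

Several ingredients have earlier sources. The integrals and the rescaling used for the asymptotics are from [TV]. Deriving (1.1) from exchange and cyclic relations is the method of [Ma], [V]. The Lagrange property of the two-factor trigonometric functions is [I, Proposition 3.1], and related elliptic interpolation appears in [IN], [Ro]. Poles of elliptic hypergeometric integrals are described by paths in a graph in [B], see also [R]. Our reduction of denominators resembles Elliott's in partition analysis. Appendix B uses the determinantal form of Macdonald's operators [M, VI.3] and ends with an induction in the style of [S], [Z].

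Other approaches to the connection problem use the quasi-Hopf twist and vertex operators [JKOS], [EM], [K], or elliptic stable envelopes [AO]. They extend to higher rank but need much more machinery. The closest elementary treatment is [IN], which proves connection and determinant formulae for Jackson integrals with generic parameters, using interpolation functions for arbitrary $n$.

Sections 2–4 give the constructions and statements, and Section 5 gives the proofs. Two facts about integrals over a torus are proved in the Appendices. We do not treat the supplements in [TV] on cohomology, singular vectors, quotient pairings and partial asymptotic zones.

## 2. R-matrices

Fix $0<|p|<1$. Let $(u)_\infty=\prod_{s\ge0}(1-p^su)$ and $\theta(u)=(u)_\infty(p/u)_\infty(p)_\infty$, so that $\theta(pu)=\theta(1/u)=-\theta(u)/u$. Put

$$\eta=q^2,\quad h=\eta^{-1},\quad \xi_m=q^{2\Lambda_m},\quad x_m=\xi_mz_m,\quad y_m=z_m/\xi_m .$$

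The *parameters* are $(\eta,\kappa,\xi,z)\in(\mathbb C^\times)^{2n+2}$. Products over $s<k$ start at $s=0$. Tensor products taken in different orders are identified by permuting the factors.

### The trigonometric R-matrix

The Verma module $V_m$ with generating vector $v_m$ has the basis $e_k=q^{k(k-1)/2+k\Lambda_m}F^kv_m$, with $He_k=(\Lambda_m-k)e_k$. The matrix $R_{12}(z_1/z_2)$ preserves weights, fixes $e_0\otimes e_0$, and intertwines

$$F\otimes(tq^{-H}-z_2q^H)+(tq^H-z_1q^{-H})\otimes F$$

with the same operator for the opposite order of the factors [CP]. On $e_j\otimes e_k$ this operator is $q^{-j-k-\Lambda_1-\Lambda_2}$ times

$$B(t)\,e_j\otimes e_k=(\eta^kt-x_2)\,e_{j+1}\otimes e_k+\xi_1(t-\eta^jy_1)\,e_j\otimes e_{k+1}.\tag{2.1}$$

Thus $R_{12}$ intertwines the operators $B(t)$ for the two orders. Formula (2.1) gives $B(t)B(u)=B(u)B(t)$.

### The elliptic R-matrix

We use the evaluation Verma modules $V^e_m$ of [FV], with the conventions of [TV]. They have bases $v^{[k]}$, with $Hv^{[k]}=(\Lambda_m-k)v^{[k]}$. Put $g_k(\xi)=\theta(\eta^{k+1})\theta(h^k\xi^2)/\theta(\eta)$. Omitting the index $m$, the three generators we need act by

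$$T_{11}(u,\lambda)v^{[k]}=\eta^k\frac{\theta(h^ku/y)\theta(h^k\lambda)}{\theta(u/y)\theta(\lambda)}v^{[k]},\qquad T_{22}(u,\lambda)v^{[k]}=\frac{\theta(\eta^ku/x)\theta(h^k\xi^2\lambda)}{\theta(u/y)\theta(\lambda)}v^{[k]},$$

$$T_{21}(u,\lambda)v^{[k+1]}=g_k(\xi)\frac{\theta(\eta^ku/(\lambda x))}{\theta(u/y)\theta(1/\lambda)}v^{[k]} .\tag{2.2}$$

On $V_1^e\otimes V_2^e$,

$$T_{21}(u,\lambda)=\sum_{r=1}^2\bigl(1\otimes T_{2r}(u,\eta^{2H_1}\lambda)\bigr)\bigl(T_{r1}(u,\lambda)\otimes1\bigr).\tag{2.3}$$

One defining relation of the elliptic quantum group says that $T_{21}(t,\lambda)T_{21}(u,\eta\lambda)$ is symmetric in $t,u$. The matrix $R^e_{12}(z_1/z_2,\lambda)$ is the normalized isomorphism between the two orders [FV], [FTV]. In particular it preserves weights, fixes $v^{[0]}\otimes v^{[0]}$, and satisfies

$$R^e_{12}(z_1/z_2,\lambda)\,T_{21}(u,\lambda)=T^{\rm op}_{21}(u,\lambda)\,R^e_{12}(z_1/z_2,\eta\lambda),\tag{2.4}$$

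where "op" refers to $V_2^e\otimes V_1^e$.

## 3. The hypergeometric pairing and the hypergeometric solutions

Fix $\ell\ge1$. Let $\mathbf l,\mathbf k$ denote $n$-tuples of nonnegative integers with sum $\ell$. The monomials $e_{\mathbf l}$ and $v^{[\mathbf l]}$ span weight subspaces $V\subset\bigotimes V_m$ and $V^e\subset\bigotimes V^e_m$.

A permutation $\tau$ orders the factors by $\tau_1\prec\dots\prec\tau_n$. We omit the index $\tau$ when it is the identity.

### The weight functions

Put $\rho_i(t)=\xi_i(t-y_i)/(t-x_i)$ and $\kappa^\tau_{\mathbf l,m}=\kappa\prod_{i\prec m}h^{l_i}\xi_i\prod_{i\succ m}\eta^{l_i}\xi_i^{-1}$. Define

$$w^\tau_{\mathbf l}=\sum_\Gamma\prod_m\prod_{a\in\Gamma_m}\Bigl(\frac{t_a}{t_a-x_m}\prod_{i\prec m}\rho_i(t_a)\Bigr)\prod_{i\prec m}\ \prod_{a\in\Gamma_i,\,b\in\Gamma_m}\frac{\eta t_a-t_b}{t_a-t_b},\tag{3.1}$$

$$W^\tau_{\mathbf l}=\sum_\Gamma\prod_m\prod_{a\in\Gamma_m}\Bigl(\frac{\theta(t_a/(\kappa^\tau_{\mathbf l,m}z_m))}{\theta(t_a/x_m)}\prod_{i\prec m}\frac{\theta(t_a/y_i)}{\theta(t_a/x_i)}\Bigr)\prod_{i\prec m}\ \prod_{a\in\Gamma_i,\,b\in\Gamma_m}\frac{\theta(\eta t_a/t_b)}{\theta(t_a/t_b)}.\tag{3.2}$$

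The sums run over partitions of $\{1,\dots,\ell\}$ into blocks $\Gamma_m$ of sizes $l_m$.

Let $\mathcal F(z)$ consist of the functions $P\prod_at_a/\prod_{a,m}(t_a-x_m)$, where $P$ is a symmetric polynomial of degree less than $n$ in each variable. Let $\mathcal F_{ell}(z)$ consist of the functions $\Theta/\prod_{a,m}\theta(t_a/x_m)$, with $\Theta$ symmetric and holomorphic on $(\mathbb C^\times)^\ell$, that are multiplied by $\kappa/(\xi_1\cdots\xi_n)$ under each shift $t_a\mapsto pt_a$. We call $P$ and $\Theta$ the *numerators*.

Both spaces are $\ell$-th symmetric powers of $n$-dimensional spaces. They have bases whose numerators are holomorphic in the parameters, since a numerator in one variable is determined by $n$ consecutive Laurent coefficients, which are arbitrary.

The weight functions belong to these spaces. Indeed, every term of (3.2) has the required multiplier, and a symmetric function cannot have a simple pole along $t_a=t_b$. Also, the shift $z_m\mapsto pz_m$ multiplies $W_{\mathbf l}^\tau$ by $\xi_m^\ell/\alpha^\tau_{\mathbf l,m}$, where

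$$\alpha^\tau_{\mathbf l,m}=(\kappa^\tau_{\mathbf l,m})^{l_m}\prod_{i\prec m}\xi_m^{l_i}\prod_{i\succ m}\xi_m^{-l_i}.\tag{3.3}$$

Set $\mathbf w^\tau=\sum_{\mathbf l} w^\tau_{\mathbf l}e_{\mathbf l}$. Define $C_\tau:V^e\to\mathcal F_{ell}(z)$ by $C_\tau v^{[\mathbf l]}=c^\tau_{\mathbf l}W^\tau_{\mathbf l}$, where

$$c^\tau_{\mathbf l}=\prod_{i\prec m}h^{l_il_m}\xi_m^{2l_i}\ \prod_m\prod_{s<l_m}\frac{g_s(\xi_m)}{\theta(h^s\xi_m/\kappa^\tau_{\mathbf l,m})\,\theta(\eta^s/(\xi_m\kappa^\tau_{\mathbf l,m}))}.\tag{3.4}$$

**(3.5) Theorem.** *Let $\tau'$ be obtained from $\tau$ by exchanging neighbours $i\prec i'$. Then*

$$\mathbf w^{\tau'}=R_{ii'}(z_i/z_{i'})\,\mathbf w^\tau,\qquad C_{\tau'}=C_\tau\,R^e_{i'i}\Bigl(z_{i'}/z_i,\ \kappa\prod_{m\prec i}\eta^{H_m}\prod_{m\succeq i}\eta^{-H_m}\Bigr).$$

### The hypergeometric integral

Let $\langle f\rangle_\ell$ be the mean value of $f$ over the torus $|t_1|=\dots=|t_\ell|=1$, divided by $\ell!$. Put

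$$\Delta(t)=\prod_{a\ne b}\frac{(t_a/t_b)_\infty}{(ht_a/t_b)_\infty},\qquad \phi_m(t)=\frac{(t/x_m)_\infty}{(t/y_m)_\infty}.$$

For $w\in\mathcal F(z)$, $W\in\mathcal F_{ell}(z)$, $|h|<1$ and $|x_m|<1<|y_m|$, define

$$I(W,w)=h^{\binom\ell2}\Bigl\langle\Delta\,w\,W\prod_{a,m}\phi_m(t_a)\Bigr\rangle_\ell .\tag{3.6}$$

This is the integral of [TV] divided by $(2\pi\sqrt{-1})^\ell\ell!$. We have moved the nonsymmetric prefactors of their weight functions into the phase function.

Call the parameters *admissible* if, for $0\le r<\ell$,

$$\eta^{r+1}\notin p^{\mathbb Z},\qquad h^r\xi_m^2\notin p^{\mathbb Z},\tag{3.7}$$

$$h^rx_i/y_m\notin p^{\mathbb Z}\qquad(i\ne m).\tag{3.8}$$

These are weaker than conditions (2.13)–(2.15) of [TV]. A remark in Section 5 there suggests that they should suffice.

**(3.9) Theorem.** *If the numerators of $w$ and $W$ are holomorphic in the parameters, then $I(W,w)$ extends meromorphically to all parameters and is holomorphic at the admissible ones.*

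Put $G^\tau_{\mathbf l}=I(W^\tau_{\mathbf l},\mathbf w)\in V$. Choose nonzero meromorphic functions $Y^\tau_{\mathbf l}(z)$ that are multiplied by $\alpha^\tau_{\mathbf l,m}$ under $z_m\mapsto pz_m$, for example $\prod_m\theta(z_m/\alpha^\tau_{\mathbf l,m})/\theta(z_m)$.

**(3.10) Theorem.** *Let $z'=(z_1,\dots,pz_m,\dots,z_n)$. For any $W\in\mathcal F_{ell}(z)=\mathcal F_{ell}(z')$,*

$$\xi_m^\ell\,I(W,\mathbf w)|_{z'}=K_m(z)\,I(W,\mathbf w)|_z .$$

*In particular $\alpha^\tau_{\mathbf l,m}G^\tau_{\mathbf l}(z')=K_m(z)G^\tau_{\mathbf l}(z)$, and $Y^\tau_{\mathbf l}G^\tau_{\mathbf l}$ solves (1.1).*

### The determinant formula

Define

$$\Xi^\tau_{\mathbf l}=\prod_{\substack{i<m\\ i\prec m}}\xi_i^{l_m}\prod_{\substack{i<m\\ i\succ m}}\eta^{l_il_m}\xi_i^{-l_m}\prod_m\prod_{s<l_m}\frac{h^s\,(h)_\infty(h^s\xi_m/\kappa^\tau_{\mathbf l,m})_\infty(ph^s\xi_m\kappa^\tau_{\mathbf l,m})_\infty}{(p)_\infty(h^{s+1})_\infty(h^s\xi_m^2)_\infty}.\tag{3.11}$$

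Put $\nu^\tau_m=\kappa^{-1}\prod_{i\le m}\xi_{\tau_i}^{-1}\prod_{i>m}\xi_{\tau_i}$ for $0\le m\le n$. The numbers $\nu_0,\nu_n$ do not depend on $\tau$. For the identity permutation,

$$h^s\xi_m/\kappa_{\mathbf l,m}=\eta^{d-s}\nu_{m-1},\qquad \eta^s/(\xi_m\kappa_{\mathbf l,m})=\eta^{d+s}\nu_m,\qquad d=\sum_{i<m}l_i-\sum_{i>m}l_i.\tag{3.12}$$

Let $N_s=\binom{n+\ell-s-2}{n-1}$, the number of $\mathbf l$ with $l_1>s$.

**(3.13) Theorem** (cf. [TV, Theorem 5.9]). *For admissible parameters,*

$$\det\bigl[I(W_{\mathbf l},w_{\mathbf k})\bigr]=\prod_{\mathbf l}\Xi_{\mathbf l}\cdot\prod_{i<m}\prod_{s<\ell}\Bigl(\frac{(\eta^sy_i/x_m)_\infty}{(h^sx_i/y_m)_\infty}\Bigr)^{N_s}.$$

*If also $(h^r\nu_0)_\infty(ph^r/\nu_n)_\infty\ne0$ for $0\le r<\ell$, then the pairing $I:\mathcal F_{ell}(z)\otimes\mathcal F(z)\to\mathbb C$ is nondegenerate.*

*Remark.* The theta functions in the formula of [TV] arise by pairing the factors of $\prod\Xi_{\mathbf l}$ that contain $\nu_m$, $0<m<n$. The factor labelled $(\mathbf l,m+1,s)$ pairs with the one labelled $(\mathbf l',m,l_m)$, where $\mathbf l'$ has $(l_m+l_{m+1}-s,\,s)$ in place of $(l_m,l_{m+1})$.

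### The hypergeometric map

Define $\mathcal I_\tau(z):V^e\to V$ by $\mathcal I_\tau v=I(C_\tau v,\mathbf w)$, that is, $\mathcal I_\tau v^{[\mathbf l]}=c^\tau_{\mathbf l}G^\tau_{\mathbf l}$. Let $Y^\tau=\operatorname{diag}(Y^\tau_{\mathbf l})$. Let $\mathbb S$ be the space of meromorphic $V$-valued solutions of (1.1), and $\mathbb F$ the field of meromorphic functions that are $p$-periodic in each $z_m$.

**(3.14) Theorem** (cf. [TV, Theorems 5.25, 5.26, 5.28 and (5.32)]). *Assume (3.7). Assume that none of the numbers*

$$h^r\nu_0,\qquad\eta^r\nu_n,\qquad\eta^{\pm r}\nu^\tau_m\qquad(0\le r<\ell,\ 0<m<n)$$

*lies in $p^{\mathbb Z}$, except that $h^{\ell-1}\nu_0=1$ and $\eta^{\ell-1}\nu_n=p$ are allowed. Then $\mathcal I_\tau(z)$, continued in $\kappa$ in the exceptional cases, is regular and invertible whenever (3.8) holds. Consequently*

$$\mathbf C_\tau:V^e\otimes\mathbb F\to\mathbb S,\qquad v\otimes f\mapsto f\,\mathcal I_\tau Y^\tau v,$$

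*is an isomorphism.*

The theorems of this section are proved in Section 5.

## 4. Asymptotic solutions of the qKZ equation

The asymptotic zone of $\tau$ is the region where all ratios $\zeta_m=z_{\tau_m}/z_{\tau_{m+1}}$ are small. Write $\mathbf k\gg\mathbf l$ if $\mathbf k\ne\mathbf l$ and $\sum_{i\preceq m}k_i\ge\sum_{i\preceq m}l_i$ for all $m$.

**(4.1) Theorem** (cf. [TV, Theorem 6.2]). *Assume (3.7). Then $G^\tau_{\mathbf l}$ depends on $z$ only through $\zeta$, is holomorphic at $\zeta=0$, and*

$$G^\tau_{\mathbf l}\big|_{\zeta=0}\in\Xi^\tau_{\mathbf l}\,e_{\mathbf l}+\sum_{\mathbf k\gg\mathbf l}\mathbb C\,e_{\mathbf k}.$$

The proof is in Section 5. Thus $\mathbf C_\tau$ sends the monomial basis to asymptotic solutions in the zone of $\tau$.

**(4.2) Theorem** (cf. [TV, Theorem 4.16 and (5.34)]). *For $\tau,\tau'$ as in Theorem 3.5, the transition function is*

$$\mathbf C_\tau^{-1}\mathbf C_{\tau'}=(Y^\tau)^{-1}R^e_{i'i}\Bigl(z_{i'}/z_i,\ \kappa\prod_{m\prec i}\eta^{H_m}\prod_{m\succeq i}\eta^{-H_m}\Bigr)Y^{\tau'}.$$

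This follows by applying $I(\,\cdot\,,\mathbf w)$ to the second formula of Theorem 3.5.

*Remark.* The dynamical argument printed in [TV] has an extra factor $\eta^{-1}$. With conventions (2.2)–(2.4) it should be absent. For example, take $n=2$, $\ell=1$, $\Lambda_1=\Lambda_2=1/2$ and $x=z_2/z_1$. Evaluation at $t=y_1$ gives $\theta(\eta)\theta(\kappa x)/(\theta(\eta x)\theta(\kappa))$ as an off-diagonal entry of $C_\tau^{-1}C_{\tau'}$. This is the entry of Felder's matrix at $\lambda=\kappa$.

## 5. Proofs

**Proof of Theorem 3.5.** First let $n=2$, with generic parameters. Write $[u]=1-u$ in the trigonometric case and $[u]=\theta(u)$ in the elliptic case. The numerator of the weight function with index $(j,k)$ is

$$P_{jk}=\sum_\Gamma\prod_{a\in\Gamma_1}f_1(t_a)[t_a/x_2]\prod_{b\in\Gamma_2}f_2(t_b)[t_b/y_1]\prod_{a\in\Gamma_1,\,b\in\Gamma_2}\frac{[\eta t_a/t_b]}{[t_a/t_b]}.$$

Here $f_1=-x_2$, $f_2=-z_1$ in the first case, and $f_1=\theta(h^k\nu_1t/y_1)$, $f_2=\theta(\eta^j\nu_1t/x_2)$ in the second. For $j+k=\ell$ consider the point

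$$t^{jk}=(y_1,\eta y_1,\dots,\eta^{j-1}y_1,\ x_2,hx_2,\dots,h^{k-1}x_2).$$

A term which is nonzero at this point must put $y_1$ in the first block, then $\eta y_1$, and so on. Likewise it must put $x_2,hx_2,\dots$ in the second block. So $P_{j'k'}(t^{jk})=0$ for $j'\ne j$, and $P_{jk}(t^{jk})$ is a single term. Its product over $\Gamma_1$ telescopes, and $[1/u]=-[u]/u$ gives

$$P_{jk}(t^{jk})=\prod_{s<j}f_1(\eta^sy_1)[\eta^sy_1/x_2]\ \prod_{s<k}f_2(h^sx_2)\,\eta^j[h^{j+s}x_2/y_1]\ne0.\tag{5.1}$$

The space of numerators has dimension $\ell+1$. Hence a numerator is determined by its values at the points $t^{jk}$.

The coordinates of $B(t_\ell)\cdots B(t_1)\,e_0\otimes e_0$ are numerators, because the $B(t)$ commute. At $t^{jk}$ the second term of (2.1) vanishes in the first $j$ steps, and the first term vanishes in the last $k$ steps. What remains is (5.1) times $e_j\otimes e_k$. Therefore

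$$B(t_\ell)\cdots B(t_1)\,e_0\otimes e_0=\sum_{j+k=\ell}P_{jk}\,e_j\otimes e_k .$$

Applying $R_{12}$ proves the first formula for $n=2$.

In the elliptic case put $\lambda=1/\nu_0$. By (2.2) and (2.3), the entries of $\theta(t/y_1)\theta(t/y_2)\,T_{21}(t,\eta^{j+k}\lambda)$ leading from $(j+1,k)$ and from $(j,k+1)$ to $(j,k)$ are, respectively,

$$a_{jk}(t)=g_j(\xi_1)\,\theta(h^k\nu_1t/y_1)\,\theta(\eta^kt/x_2)\,\frac{\theta(h^j/\nu_2)}{\theta(h^{j+k}\nu_0)\,\theta(\eta^{k-j}/\nu_1)},$$

$$b_{jk}(t)=g_k(\xi_2)\,\theta(\eta^j\nu_1t/x_2)\,\eta^j\theta(h^jt/y_1)\,\frac{\theta(\eta^k/\nu_0)}{\theta(\eta^{j+k}/\nu_0)\,\theta(\eta^{j-k}\nu_1)}.$$

Let $\mathcal T=T_{21}(t_1,\lambda)\cdots T_{21}(t_\ell,\eta^{\ell-1}\lambda)$, regarded as a functional on $V^e$. Its entries, multiplied by $\prod_{a,m}\theta(t_a/y_m)$, are symmetric and have the quasiperiodicity of $P_{jk}$. So they are numerators.

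Since $b_{s0}(\eta^sy_1)=0=a_{js}(h^sx_2)$, only the entry $(j,k)$ survives at $t^{jk}$. Its value is $\prod_{s<j}a_{s0}(\eta^sy_1)\prod_{s<k}b_{js}(h^sx_2)$. The ratio of this value to (5.1) is

$$\prod_{s<j}\frac{\xi_2^2\,g_s(\xi_1)\,\theta(\eta^s\nu_2)}{\theta(h^s\nu_0)\theta(\eta^{s-k}\nu_1)}\ \prod_{s<k}\frac{h^jg_s(\xi_2)\,\theta(h^s\nu_0)}{\theta(h^{j+s}\nu_0)\theta(\eta^{j-s}\nu_1)}=c_{(j,k)}\prod_{s<\ell}\theta(\eta^s\nu_2),$$

by (3.4) and (3.12). Hence

$$\mathcal Tv=\prod_{s<\ell}\theta(\eta^s\nu_2)\prod_{a,m}\frac{\theta(t_a/x_m)}{\theta(t_a/y_m)}\cdot(Cv)(t).$$

The prefactor is the same for both orders. Relation (2.4) gives $\mathcal T^{\rm op}=\mathcal T\,R^e_{21}(z_2/z_1,\eta^\ell\lambda)$, which is the second formula for $n=2$. The expressions obtained for $\mathcal T$ and for the product of the $B(t_a)$ are meromorphic identities, so genericity can be dropped.

For general $n$, fix in (3.1) and (3.2) all blocks except $\Gamma_i,\Gamma_{i'}$. The remaining sum is a two-factor weight function, with $\kappa$ replaced by

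$$\kappa'=\kappa\prod_{m\prec i}h^{l_m}\xi_m\prod_{m\succ i'}\eta^{l_m}\xi_m^{-1}.$$

It is multiplied by a factor that depends on these two blocks only through their union and is the same for $\tau$ and $\tau'$. The constant (3.4) factors in the same way. So the two-factor formulae apply, with dynamical argument $\eta^{l_i+l_{i'}}\kappa'/(\xi_i\xi_{i'})$, as claimed. ∎

**(5.2) Lemma.** *On $V$, the operator $R_{im}(z_i/z_m)$ is regular if $x_m\ne\eta^sy_i$ for $0\le s<\ell$. This includes $z_i/z_m=0,\infty$. Up to a nonzero factor independent of $z$,*

$$\det R_{im}(z_i/z_m)=\prod_{s<\ell}\Bigl(\frac{\eta^sy_m-x_i}{\eta^sy_i-x_m}\Bigr)^{N_s}.$$

*Proof.* We ignore nonzero factors independent of $z$. Take two factors, and write $B(t)=tB'-B''$ and $\delta_s=\eta^sy_1-x_2$. Let $M$ send a form $f(X',X'')$ of degree $k$ to $f(B',B'')\,e_0\otimes e_0$. It is polynomial in $z$, and $R_{12}M=M^{\rm op}$.

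By (5.1), $M$ sends

$$Q^k_j=\prod_{s<j}(\eta^sy_1X'-X'')\prod_{s<k-j}(h^sx_2X'-X'')$$

to $\delta_0\cdots\delta_{k-1}\,e_j\otimes e_{k-j}$. We have $Q^k_{j+1}-Q^k_j=\eta^{j+1-k}\delta_{k-1}X'Q_j^{k-1}$. By induction, the determinant of the coefficients of $Q^k_0,\dots,Q^k_k$ is $\prod_{s<k}\delta_s^{s+1}$. So $\det M=\prod_{s<k}\delta_s^{k-s}$.

Both claims follow, since $k-s$ counts the pairs $(l_i,l_m)$ with sum $k$ and $l_i>s$. ∎

**Proof of Theorem 3.9.** The integrand of (3.6) is a holomorphic function divided by

$$\prod_{a\ne b}(ht_a/t_b)_\infty\prod_{a,m}(t_a/y_m)_\infty(x_m/t_a)_\infty .$$

Apply Lemma A.1. A simple cycle avoiding the vertex $0$ has weight $h^r$ with $2\le r\le\ell$. A simple cycle through $0$ has weight $h^rx_i/y_m$ with $0\le r<\ell$, where $i=m$ is allowed. For admissible parameters none of these lies in $p^{\mathbb Z}$. ∎

For $\Gamma\subset\{1,\dots,\ell\}$ with complement $\bar\Gamma$, put

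$$A_\Gamma=\prod_{a\in\Gamma,\ b\in\bar\Gamma}\frac{t_a-ht_b}{t_a-t_b}.$$

Let $p^\Gamma t$ be obtained from $t$ by multiplying each $t_a$, $a\in\Gamma$, by $p$.

**(5.3) Lemma.** *Let $|h|<1$, and let $f$ be holomorphic near the set where $|p|\le|t_a|\le1$ for all $a$. Then*

$$\langle\Delta A_\Gamma f(t)\rangle_\ell=\langle\Delta A_{\bar\Gamma}f(p^\Gamma t)\rangle_\ell.$$

*Proof.* A pair $a\in\Gamma$, $b\in\bar\Gamma$ contributes to $\Delta A_\Gamma$ the factor $\chi(t_a/t_b)$, where

$$\chi(u)=\frac{(u)_\infty(p/u)_\infty}{(hu)_\infty(ph/u)_\infty}.$$

It has no poles for $|p|\le|u|\le1$. Shrink the circles of all $t_a$, $a\in\Gamma$, simultaneously to radius $|p|$, and use $\chi(pu)=\chi(1/u)$. ∎

**Proof of Theorem 3.10.** Let $\sigma$ and $\sigma'$ be the orders obtained from the natural one by moving $m$ to the first and to the last place. By Theorem 3.5 and the definition of $K_m$, it suffices to show

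$$\xi_m^\ell\,I(W,w^\sigma_{\mathbf k})|_{z'}=\kappa^{k_m}I(W,w_{\mathbf k}^{\sigma'})|_z .$$

By Theorem 3.9 we may assume that $|h|<1$, the $|z_i|$ are near $1$, and the $\xi_i$ are small. Let $w'$ be the weight function of the other $n-1$ factors, and put

$$f_\Gamma=\eta^{|\Gamma||\bar\Gamma|}\,w'(t_{\bar\Gamma})\prod_{a\in\Gamma}\frac{t_a}{t_a-x_m}.$$

Then

$$w^\sigma_{\mathbf k}=\sum_{|\Gamma|=k_m}A_\Gamma f_\Gamma\prod_{b\in\bar\Gamma}\rho_m(t_b),\qquad w^{\sigma'}_{\mathbf k}=\sum_{|\Gamma|=k_m}A_{\bar\Gamma}f_\Gamma\prod_{a\in\Gamma}\prod_{i\ne m}\rho_i(t_a).$$

Apply Lemma 5.3 to each term of the integral at $z'$, and use $\phi_i(pt)=\xi_i\rho_i(t)\phi_i(t)$. The combined shift of $z_m$ and $t_\Gamma$ acts as follows.

- It preserves $f_\Gamma$, and $\phi_m(t_a)$ for $a\in\Gamma$.
- It turns $\rho_m(t_b)\phi_m(t_b)$ into $\xi_m^{-1}\phi_m(t_b)$ for $b\in\bar\Gamma$.
- It multiplies $\phi_i(t_a)$ by $\xi_i\rho_i(t_a)$ for $a\in\Gamma$, $i\ne m$.
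- It multiplies $W$ by $(\kappa/(\xi_1\cdots\xi_n))^{k_m}$.

We obtain the corresponding term for $\sigma'$ at $z$, multiplied by $\kappa^{k_m}\xi_m^{-\ell}$. ∎

**Proof of Theorem 4.1.** Start with $|h|<1$, $|\xi_m|<1$ and $|z_m|=1$. By symmetry all terms of (3.2) contribute equally to the integral. Keep one partition $\Gamma$, and put $t_a=z_mu_a$ for $a\in\Gamma_m$. Then $I(W^\tau_{\mathbf l},w_{\mathbf k})$ is the mean value over $|u_a|=1$ of

$$h^{\binom\ell2}\,Q\,\hat w_{\mathbf k}\prod_m\Bigl(\frac{\Delta(u_{\Gamma_m})}{l_m!}\prod_{a\in\Gamma_m}\frac{\theta(u_a/\kappa^\tau_{\mathbf l,m})}{(p)_\infty(\xi_mu_a)_\infty(\xi_m/u_a)_\infty}\Bigr).\tag{5.4}$$

Here $\hat w_{\mathbf k}=w_{\mathbf k}\prod_m\prod_{a\in\Gamma_m}(1-x_m/t_a)$, and

$$Q=\prod_{i\prec m}\Bigl(\prod_{a\in\Gamma_i}\frac{(t_a/x_m)_\infty}{(t_a/y_m)_\infty}\prod_{b\in\Gamma_m}\frac{(py_i/t_b)_\infty}{(px_i/t_b)_\infty}\prod_{a\in\Gamma_i,\,b\in\Gamma_m}\frac{\eta(1-t_a/t_b)(p\eta t_a/t_b)_\infty}{(ht_a/t_b)_\infty}\Bigr).$$

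Every ratio of $t,x,y$ in $Q$ is proportional to some $z_i/z_m$ with $i\prec m$, which is a product of variables $\zeta$. The only poles of $\hat w_{\mathbf k}$ not cancelled by $Q$ are at $x_i/t_b=1$, with $b\in\Gamma_m$, $i\prec m$. So (5.4) is regular for $|u_a|=1$ and $0<|\zeta_m|\le1$. By the identity theorem it represents the integral throughout this region.

Now let $u,\eta,\kappa,\xi$ range over any compact sets of nonzero values. For small enough $\zeta$, both $Q$ and $\hat w_{\mathbf k}$ are holomorphic, including at $\zeta=0$. Indeed, each factor in a term of $w_{\mathbf k}$ is either independent of $z$ or a fractional linear function of one ratio $z_i/z_m$, $i\prec m$, regular at $0$. The poles $u_a=u_b$ within a block cancel in the sum.

Apply Lemma A.1 to the remaining denominators of (5.4). The cycle weights are among $h^{r+1}$ and $h^r\xi_m^2$, $0\le r<\ell$. This proves holomorphy at $\zeta=0$, jointly in the other parameters, under (3.7). It therefore suffices to compute the value at $\zeta=0$ for $|h|,|\xi_m|<1$.

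Consider the term of $w_{\mathbf k}$ given by a partition $\Gamma'$. If $a\in\Gamma_i\cap\Gamma'_m$ with $i\prec m$, its factor $t_a/(t_a-x_m)$ vanishes at $\zeta=0$. So a surviving term has either $\mathbf k\gg\mathbf l$, or $\mathbf k=\mathbf l$ and $\Gamma'=\Gamma$.

In the last case $\hat w_{\mathbf l}$ becomes the first two products in (3.11), and $h^{\binom\ell2}Q$ becomes $\prod_mh^{\binom{l_m}2}$. The integral splits into $n$ integrals (B.1) with $a=b=\xi_m$ and $c=1/\kappa^\tau_{\mathbf l,m}$. This gives $\Xi_{\mathbf l}^\tau$. ∎

**Proof of Theorem 3.13.** Divide the determinant by the double product over $i<m$ and $s$ in the statement. By Theorem 3.10 and Lemma 5.2, each shift $z_m\mapsto pz_m$ multiplies the quotient by a constant. By Theorem 4.1, the quotient is holomorphic at $\zeta=0$ with value $\prod\Xi_{\mathbf l}$, which is generically nonzero. So the multipliers equal $1$ and the quotient is constant. This proves the formula.

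Now work in the open set of parameters allowed in the second assertion. Let $Z$ be the subset where the pairing degenerates. It is the zero set of one holomorphic function, the determinant in holomorphic bases. So if $Z$ is nonempty, it has codimension at most one.

On $Z$ the determinant just computed vanishes. By (3.11) and (3.12), $Z$ lies in the union of the hypersurfaces $\eta^r\nu_m=p^s$, with $0<m<n$ and $r,s\in\mathbb Z$. The two spaces and the pairing do not depend on the order of the factors. So $Z$ also lies in the corresponding union for the reversed order.

Each of these hypersurfaces expresses $\kappa$ as a monomial in the other parameters. The exponent of $\xi_1$ is $-1$ in the first family and $+1$ in the second. Thus $Z$ lies in a countable union of sets of codimension two, and must be empty. ∎

**Proof of Theorem 3.14.** By Theorem 3.5 and Lemma 5.2, $\mathbf w$ and $\mathbf w^\tau$ differ by a regular invertible matrix. So we may relabel the factors and take $\tau$ to be the identity.

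Put $\varepsilon_0=1-h^{\ell-1}\nu_0$ and $\varepsilon_n=1-ph^{\ell-1}/\nu_n$. Let $\varepsilon_{\mathbf l}$ be the product of $\varepsilon_0$, taken if $l_1>0$, and $\varepsilon_n$, taken if $l_n>0$. By (3.12), both $\varepsilon_{\mathbf l}c_{\mathbf l}$ and $\Xi_{\mathbf l}/\varepsilon_{\mathbf l}$ are holomorphic and nonzero near the given parameters. By Theorem 3.13, so is $\det\mathcal I$. This settles the nonexceptional case.

For the exceptional cases it remains to show that $G_{\mathbf l}$ vanishes where $\varepsilon_{\mathbf l}=0$. By Lemma 5.2 the $K_m$ are holomorphic at $\zeta=0$. By Theorems 3.10 and 4.1, the $K_m(0)$ are triangular with diagonal entries $\alpha_{\mathbf k,m}$. This holds for generic parameters, and hence always. With $L=k_1+\dots+k_m$,

$$\alpha_{\mathbf k,1}\cdots\alpha_{\mathbf k,m}=\kappa^L\eta^{L(\ell-L)}\prod_{i\le m}\xi_i^{L-\ell}\prod_{i>m}\xi_i^{-L}.$$

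For $m<n$, the exponent of $\xi_1$ on $\varepsilon_0=0$ is $2L-\ell$, and that of $\xi_n$ on $\varepsilon_n=0$ is $-2L$. So at a generic point of either hypersurface the tuples $(\alpha_{\mathbf k,m})_m$ are distinct modulo powers of $p$.

Suppose $G_{\mathbf l}\ne0$ at such a point, and let $v\zeta^d$ be a nonzero Taylor term of lowest total degree. Theorem 3.10 gives

$$K_m(0)\,v=p^{d_m-d_{m-1}}\alpha_{\mathbf l,m}\,v,\qquad d_0=d_n=0.$$

By triangularity these eigenvalues equal $\alpha_{\mathbf k,m}$, where $\mathbf k$ is a minimal index with $v_{\mathbf k}\ne0$. Hence $\mathbf k=\mathbf l$ and $d=0$, so $\Xi_{\mathbf l}=v_{\mathbf l}\ne0$. This is impossible when $\varepsilon_{\mathbf l}=0$.

Thus $\mathcal I$ is regular and invertible, and $\mathcal IY$ is a fundamental matrix of (1.1). A function $\Psi$ is then a solution exactly when $(\mathcal IY)^{-1}\Psi$ is $p$-periodic. ∎

## Appendix A. Analytic continuation of integrals over a torus

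Put $t_0=1$. Consider a finite oriented graph on the vertices $0,\dots,\ell$, with no loops but possibly with multiple edges. To an edge $e:a\to b$ attach a variable $c_e$ and the monomial $X_e=c_et_a/t_b$. The *weight* of an oriented cycle is the product of its $c_e$.

**(A.1) Lemma.** *Let $M>1$. Let $f$ be holomorphic near $U=\{t:|t_a/t_b|\le M^\ell,\ 0\le a,b\le\ell\}$, and holomorphic in any additional parameters. Consider $\langle f/\prod_e(X_e)_\infty\rangle_\ell$, defined for $|c_e|<1$. It extends holomorphically to $|c_e|<M$ after multiplication by finitely many factors $1-p^s\gamma$, where $s\ge0$ and $\gamma$ is the weight of a simple oriented cycle.*

*Proof.* The factors $1-p^sX_e$ with $|p|^sM^{\ell+1}<1$ do not vanish on $U$, so we absorb them into $f$. Regard each of the finitely many remaining linear denominators $1-X$ as a separate edge. We use induction on their number.

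If $X_1,\dots,X_r$ form a simple oriented cycle, their product is independent of $t$ and has the form $p^s\gamma$. The identity

$$1-p^s\gamma=\sum_{j=1}^rX_1\cdots X_{j-1}(1-X_j)$$

expresses $1-p^s\gamma$ times the integral as a sum of integrals with fewer denominators.

If there is no oriented cycle, choose a permutation $\pi$ of $0,\dots,\ell$ with $\pi(a)<\pi(b)$ for every edge $a\to b$. Move the torus through $|t_a|=r^{\pi(a)-\pi(0)}$, $1\le r\le M$. It stays in $U$, and $|X_e|\le|c_e|/r$ on every remaining edge. So no pole is crossed when all $|c_e|<1$. The integral over the final torus is holomorphic for $|c_e|<M$. ∎

## Appendix B. The q-Selberg integral

The following formula is [TV, (5.13)], an analytic form of the q-Morris identity.

**(B.1) Lemma.** *Let $|a|,|b|,|h|<1$ and $f_{a,b}(t)=\dfrac{(ct)_\infty(p/(ct))_\infty}{(at)_\infty(b/t)_\infty}$. Then*

$$S_\ell(a,b,c):=\Bigl\langle\Delta\prod_jf_{a,b}(t_j)\Bigr\rangle_\ell=\prod_{s<\ell}\frac{(h)_\infty(h^sbc)_\infty(ph^sa/c)_\infty}{(p)_\infty(h^{s+1})_\infty(h^sab)_\infty}.$$

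*Proof.* For any functions $\varphi,\psi$, linearity in the rows and Vandermonde's formula give

$$\sum_\Gamma h^{\binom{|\Gamma|}2}A_{\bar\Gamma}\prod_{j\in\Gamma}\varphi(t_j)\prod_{j\in\bar\Gamma}\psi(t_j)=\frac{\det\bigl[t_j^s(\psi(t_j)+h^s\varphi(t_j))\bigr]}{\det[t_j^s]},\qquad0\le s<\ell.\tag{B.2}$$

Take $\psi=1$ and $\varphi=X$ constant. Since inverting all $t_j$ exchanges $A_\Gamma$ and $A_{\bar\Gamma}$, we get

$$\sum_\Gamma h^{\binom{|\Gamma|}2}X^{|\Gamma|}A_{\bar\Gamma}=\sum_\Gamma h^{\binom{|\Gamma|}2}X^{|\Gamma|}A_\Gamma=\prod_{s<\ell}(1+h^sX).\tag{B.3}$$

Apply Lemma 5.3 to $\prod_jf_{a,pb}(t_j)$, multiply by $h^{\binom{|\Gamma|}2}(-bc)^{|\Gamma|}$, and sum over $\Gamma$. On the left use (B.3). On the right note that

$$f_{a,pb}(t)=(1-b/t)f_{a,b}(t),\qquad -bc\,f_{a,pb}(pt)=(b/t-ab)f_{a,b}(t),$$

and use (B.2) with $\psi=1-b/t$ and $\varphi=b/t-ab$. The matrix entries are $(1-h^sab)t_j^s-b(1-h^s)t_j^{s-1}$, so the ratio of determinants is $\prod_s(1-h^sab)$. Therefore

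$$S_\ell(a,pb,c)\prod_{s<\ell}(1-h^sbc)=S_\ell(a,b,c)\prod_{s<\ell}(1-h^sab).$$

Inverting all $t_j$ also shows that $S_\ell(a,b,c)=S_\ell(b,a,p/c)$. Iterating in $b$ and then in $a$ gives

$$S_\ell(a,b,c)=D_\ell\prod_{s<\ell}\frac{(h^sbc)_\infty(ph^sa/c)_\infty}{(h^sab)_\infty},$$

where $D_\ell=S_\ell(0,0,c)$. Rescaling all $t_j$ shows that $D_\ell$ does not depend on $c$.

To find $D_\ell$, take $a=c$, $b=p/c$ with $|p|<|c|<1$. Then $f_{a,b}=1$, so $\langle\Delta\rangle_\ell=D_\ell\prod_{s<\ell}(ph^s)_\infty$.

Next integrate against $\Delta$ the coefficient of $X$ in the first sum of (B.3), in $\ell+1$ variables. The $\ell+1$ terms contribute equally, and by homogeneity the distinguished variable can be set to $1$. The function $\chi$ from Lemma 5.3 equals $f_{h,ph}$ with $c=1$, so

$$\frac{1-h^{\ell+1}}{1-h}\,\langle\Delta\rangle_{\ell+1}=S_\ell(h,ph,1)=D_\ell\prod_{s<\ell}\frac{(ph^{s+1})_\infty^2}{(ph^{s+2})_\infty}.$$

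Hence $D_{\ell+1}/D_\ell=(h)_\infty/\bigl((p)_\infty(h^{\ell+1})_\infty\bigr)$. Since $D_0=1$, the formula follows. ∎
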